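# Long-lived keV sterile Neutrino Dark Matter from the Froggatt-Nielsen mechanism: sharp bounds and working models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Froggatt-Nielsen mechanism can place one sterile neutrino at the keV scale and keep the others heavy. With the usual charges, however, the light state mixes too strongly with the active neutrinos to pass X-ray limits. We determine how far other charges can reduce this mixing. For a single $U(1)$ they cannot reduce it at all, whatever their signs and however many singlets there are. For $Z_N$ with one flavon, and for $U(1)\times U(1)$ with three singlets, we derive lower bounds on the mixing and give charges that attain them. We then construct two $SU(5)$ inspired models that reproduce the lepton data with order-one coefficients and have a radiative lifetime above $10^{30}$ s. The first has a single flavon. The second has only $U(1)$ symmetries and also yields a quasi-degenerate pair of GeV neutrinos.

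## 1 Introduction

A sterile neutrino with a keV mass is one of the simplest Dark Matter candidates. In the $\nu$MSM [1] it comes with two much heavier, nearly degenerate partners. A model of this sector has to explain why the mass $M_1$ of the lightest state is so small. It also has to explain why its active-sterile mixing $\theta$ is small enough to hide the decay $N_1\to\nu\gamma$.

The small mass has been obtained from lepton number symmetries [2], from an extra dimension [3], and from the Froggatt-Nielsen (FN) mechanism [4]. The last route was developed by Merle and Niro [5], whose two-flavon models give the mass splitting and fit the low-energy data. In these models the singlet charges cancel in the seesaw formula.

Ishida, Jeong and Takahashi [6] pointed out that this cancellation forces $\theta^2M_1\sim m_\nu$, far above the X-ray limit, and called this the *longevity problem*. They solved it with $U(1)_{B-L}\times Z_k$ and two scalars, and also gave supersymmetric variants. Araki and Li [7] obtained the $\nu$MSM pattern from $Q_6\times Z_3\times Z_2$ with four flavons, taking the GeV scale and small Yukawa coefficients as inputs. An unbroken parity can also make the Dark Matter exactly stable [8, 9].

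The argument of Ref. [6] uses mass matrices that factorize into one suppression factor per field. Factorization fails for charges of mixed sign and for discrete groups. To our knowledge, no bound valid for all charges has been given in these cases. (The No-Go theorem of Ref. [10] concerns quasi-degenerate active neutrinos instead.) In this paper we obtain the following results.

- **$U(1)$.** The longevity problem persists for all charges and any number of singlets, Eq. (13).
- **$Z_N$.** One flavon can solve it, but only for large $N$. The exact trade-off is Eq. (14).
- **$U(1)\times U(1)$.** With three singlets the mixing can be reduced, but only to the floor in Eq. (15). For heavy masses above a GeV, this floor lies at or above present limits.
- **$U(1)^3$.** The mixing and the ratio $M_1/M_2$ can be made independently small.

As far as we know, the two models we build are new: one solves the problem with a single flavon, and the other does so without a discrete symmetry or supersymmetry.

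Sec. 2 fixes the framework, and Sec. 3 expresses the mass and mixing of the lightest singlet through the charges. The bounds are derived in Sec. 4 and the models are presented in Sec. 5. We conclude in Sec. 6. Appendix A treats the lightest eigenvector.

## 2 The Froggatt-Nielsen mechanism

We use left-handed fields $L_\alpha$, $e^c_\alpha$ and $N_i$ $(i=1,\dots,n,\ n\ge2)$, with charges $f_\alpha$, $k_\alpha$ and $g_i$. The Higgs doublet is neutral. An operator of total charge $q$ needs $w(q)$ insertions of a flavon or its conjugate, each giving a factor $\lambda\ll1$, where

$$
w(q)=\begin{cases}|q| & \text{for } U(1),\\ \min_{j\in\mathbb Z}|q-jN| & \text{for } Z_N,\\ \|q\|\equiv|q^1|+\dots+|q^r| & \text{for } U(1)^r \text{ with one flavon per factor.}\end{cases}\tag{1}
$$

The first two cases cover every Abelian group that one flavon breaks completely. In the third, VEVs that are different powers of $\lambda$ are included by rescaling the charges. The Majorana and Dirac mass matrices are

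$$
M_{ij}=M_0\,c_{ij}\,\lambda^{w(g_i+g_j)},\qquad (m_D)_{i\alpha}=m_{D0}\,d_{i\alpha}\,\lambda^{w(g_i+f_\alpha)},\tag{2}
$$

with complex coefficients $c_{ij}=c_{ji}$ and $d_{i\alpha}$. Perturbativity requires $m_{D0}\lesssim v=174$ GeV. We put $m_0=m_{D0}^2/M_0$.

Our bounds concern powers of $\lambda$. In the derivations, $X\gtrsim Y$ means that, for almost all coefficients, $X\ge CY$ as $\lambda\to0$, with $C>0$ independent of $\lambda$, $M_0$ and $m_{D0}$. We write $X\asymp Y$ if both directions hold. The bounds therefore describe what the symmetry explains without tuned coefficients.

Let $V^TMV={\rm diag}(M_1,\dots,M_n)$ with $V$ unitary and $M_1\le M_2\le\dots$. We assume a split spectrum, $M_1/M_2\to0$. With $K=M^{-1}$, the type I seesaw gives, at leading order,

$$
\Theta_{\alpha I}=\frac{(m_D^TV)_{\alpha I}}{M_I},\qquad m\equiv-m_D^TKm_D=-\sum_IM_I\,\Theta_{\cdot I}\Theta_{\cdot I}^T .\tag{3}
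$$

We write $\theta_\alpha=|\Theta_{\alpha1}|$ and $\theta^2=\sum_\alpha\theta_\alpha^2$. The light masses, in decreasing order, are $s_1\ge s_2\ge s_3$.

The radiative width is $\Gamma_\gamma=5.4\times10^{-22}\,\theta^2(M_1/{\rm keV})^5\ {\rm s}^{-1}$. For masses of 6–40 keV, the NuSTAR limits [11] correspond to lifetimes of roughly $10^{28}$–$10^{30}$ s. The weaker figure already requires

$$
\theta^2M_1<2\times10^{-8}\ {\rm eV}\,\left(\frac{10\ {\rm keV}}{M_1}\right)^4 .\tag{4}
$$

We will compare $\theta^2M_1$ with $\bar m=\max_\alpha|m_{\alpha\alpha}|$, evaluated in the basis of FN charges. A symmetric $3\times3$ matrix with zero diagonal can be rephased into a real traceless one, so its largest singular value is the sum of the other two. Restoring the diagonal moves each singular value by at most $\bar m$. Hence

$$
|s_1-s_2-s_3|\le3\bar m .\tag{5}
$$

For $n=3$, removing the term $I=1$ from Eq. (3) leaves a matrix of rank at most two, so $s_3\le\theta^2M_1$ (cf. [1]). Eqs. (4) and (5) then give $\bar m>0.013$ eV for normal ordering.

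## 3 FN charges and the lightest right-handed neutrino

For two lists of charges $S$ and $T$ of equal length, define

$$
D(S,T)=\min_{\pi}\sum_{j}w\big(S_j+T_{\pi(j)}\big),\qquad D(S)=D(S,S),
$$

where $\pi$ runs over permutations.

Consider a minor of $M$, possibly including a column of $m_D$, whose row and column fields differ in at most one member. If their charges are $S$ and $T$, the minor scales as $\lambda^{D(S,T)}$. To see this, note that each term of the determinant consists of at most one path and a set of disjoint cycles. Two terms contain the same coefficients only if they differ by reversing cycles. They then have the same sign, so the leading terms cannot cancel.

Appendix A shows that one singlet, which we label 1, satisfies $|K_{11}|\asymp1/M_1$. Let $g$ be its charge, $H$ the list of the other singlet charges, and $G=H+g$ the full list. Let $M_H$ be the block of $M$ belonging to $H$. Since $K_{11}=\det M_H/\det M$,

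$$
M_1\asymp M_0\lambda^a,\qquad a=D(G)-D(H).\tag{6}
$$

Fix a flavour $\alpha$ and put $f=f_\alpha$. Integrating out the singlets in $H$ gives $N_1$ the effective Dirac mass $y_\alpha=(m_D^TK)_{\alpha1}/K_{11}$. This is the minor with rows $H+g$ and columns $H+f$, divided by $\det M_H$. Appendix A also shows that $M_1\theta_\alpha\gtrsim|y_\alpha|$. Therefore

$$
M_1\theta_\alpha\gtrsim|y_\alpha|\asymp m_{D0}\,\lambda^{D(H+g,H+f)-D(H)} .\tag{7}
$$

Block inversion gives $m=m^H-K_{11}\,yy^T$, where $m^H$ is the seesaw matrix of the heavy singlets alone. The entry $m^H_{\alpha\alpha}$ is the determinant of $M_H$, bordered by the Dirac masses of $L_\alpha$ with a zero in the corner, divided by $\det M_H$. Let $D'(H+f)\ge D(H+f)$ be the minimum over permutations that do not fix $f$. Then

$$
|m_{\alpha\alpha}|\lesssim\theta_\alpha^2M_1+X,\qquad X=m_0\lambda^E,\qquad E=D'(H+f)-D(H).\tag{8}
$$

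Eqs. (6) and (7) give

$$
\theta_\alpha^2M_1\gtrsim X\lambda^b,\qquad b=2D(H+g,H+f)-D(G)-D'(H+f).\tag{9}
$$

Together these imply

$$
\theta_\alpha^2M_1\gtrsim\lambda^{\max(b,0)}\,|m_{\alpha\alpha}| .\tag{10}
$$

A long-lived $N_1$ thus needs $b>0$. It remains to find how large $b$ can be.

## 4 Requirements and No-Go's

### 4.1 The exponents for one flavon

For one flavon, the charges lie on a line or on a circle of circumference $N$. Put $\ell=\infty$ or $\ell=N/2$, respectively, and represent the charges in $[-\ell,\ell]$. Then $D(S,T)$ is the least total distance needed to move the points $S$ onto the points $-T$. The standard formula for this matching problem [12] is

$$
D(S,T)=\min_k\int_{-\ell}^{\ell}|F(t)-k|\,dt,\qquad F(t)=\#\{j:S_j>t\}-\#\{j:-T_j>t\}.\tag{11}
$$

Here $k$ is any integer on the circle, and $k=0$ on the line. The integrand counts the net number of points carried past $t$.

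On $(0,\ell)$, let $\chi_q(t)$ equal ${\rm sgn}\,q$ for $t<|q|$ and zero otherwise. Define $\phi=\sum_{h\in H}\chi_h$ and $I_k[\psi]=\int_0^\ell|\psi-k|\,dt$. For $S=T$ the function $F$ is even, and

$$
D(H)=2\min_kI_k[\phi],\qquad D(H+q)=2\min_kI_k[\phi+\chi_q].
$$

For $S=H+g$ and $T=H+f$, the two values $F(\pm t)$ are

- $\phi+\chi_g$ and $\phi+\chi_f$, if $gf\ge0$;
- $\phi$ and $\phi+\chi_g+\chi_f$, if $gf<0$.

In the second case, the two values lie between $\phi+\chi_g$ and $\phi+\chi_f$ and have the same sum. Convexity of the modulus then gives, in both cases and for every allowed $k$,

$$
D(H+g,H+f)\le I_k[\phi+\chi_g]+I_k[\phi+\chi_f].\tag{12}
$$

### 4.2 No single $U(1)$

**For $U(1)$, with any charges and any number of singlets,**

$$
\theta_\alpha^2M_1\gtrsim|m_{\alpha\alpha}|\qquad\text{and}\qquad\theta^2M_1\gtrsim s_1-s_2+s_3 .\tag{13}
$$

On the line only $k=0$ occurs. Eq. (12) becomes $2D(H+g,H+f)\le D(G)+D(H+f)$, so $b\le0$. The first bound follows from Eq. (10).

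The second bound closes the loophole of a light mass matrix with a small diagonal. Let $\rho_{ij}$ be the exponent of $K_{ij}$. Different products of Dirac coefficients cannot cancel, so $m_{\alpha\beta}$ has the exponent

$$
e_{\alpha\beta}=\min_{i,j}\big(|f_\alpha+g_i|+\rho_{ij}+|g_j+f_\beta|\big).
$$

Call a function $u$ supermodular if $u(p,q)+u(p',q')\ge u(p,q')+u(p',q)$ for $p\le p'$ and $q\le q'$, and submodular if the inequality is reversed. A convex function of the sum of two non-increasing (or two non-decreasing) functions, one of each variable, is supermodular. This applies to $|p+q|$. It also applies to $\rho_{ij}$, because deleting a row of charge $p$ and a column of charge $q$ adds $-\mathbf 1_{p>t}+\mathbf 1_{-q>t}$ to $F(t)$ in Eq. (11).

The bracket is therefore submodular in the variables $(f_\alpha,-g_i,g_j,-f_\beta)$. Minimizing a submodular function over some of its variables preserves submodularity [13]. Hence $e_{\alpha\beta}$ is supermodular in $(f_\alpha,f_\beta)$. With the ordering $f_1\le f_2\le f_3$, this gives $|m_{12}m_{23}|\lesssim|m_{13}m_{22}|$.

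Every term of $\det m$ is then $\lesssim\bar m s_1^2$, so $s_2s_3\lesssim\bar m s_1$. If $s_1\le6\bar m$, all three masses are $\lesssim\bar m$. Otherwise Eq. (5) gives $s_2\ge s_1/4$, hence $s_3\lesssim\bar m$, and then $s_1-s_2\lesssim\bar m$. In either case $s_1-s_2+s_3\lesssim\bar m\lesssim\theta^2M_1$, as claimed.

For any absolute mass scale, the oscillation data [14] give $s_1-s_2+s_3>0.04$ eV for normal ordering and $s_1-s_2+s_3>7\times10^{-4}$ eV for inverted ordering. At $M_1=10$ keV, these exceed Eq. (4) by factors of about $2\times10^6$ and $4\times10^4$.

### 4.3 No small $Z_N$

**For $Z_N$, with any charges and any number of singlets,**

$$
\theta_\alpha^2M_1\gtrsim\lambda^N\left(\frac{M_0}{M_1}\right)^2|m_{\alpha\alpha}| .\tag{14}
$$

All exponents are unchanged if we reverse every charge, or shift every charge by $N/2$. We first use this freedom to make one integer $k$ minimize both $I_k[\phi]$ and $I_k[\phi+\chi_f]$.

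Take $f\ge0$. The minimizers of $I_k[\psi]$ are the medians of $\psi$. Let $k$ be a median of $\phi$. Since $0\le\chi_f\le1$, either $k$ or $k+1$ is a median of $\phi+\chi_f$. In the first case we are done.

In the second case, shift all charges by $N/2$ and substitute $t\to\ell-t$. This replaces $\chi_q$ by $\chi_q-1$ for $q\ge0$, and by $\chi_q+1$ for $q<0$. Thus $\phi$ changes by a constant, while $\phi+\chi_f$ changes by that constant minus one. The two medians now agree.

For this common $k$,

$$
2I_k[\phi+\chi_f]=D(H+f),\qquad 2I_k[\phi+\chi_g]\le D(H)+2|g| .
$$

Eqs. (9) and (12) then give $b\le2|g|-a$. Adding the diagonal entry $M_{11}$ to an optimal permutation of $H$ shows that $a\le w(2g)\le N-2|g|$. Therefore

$$
b\le N-2a .
$$

The right-hand side is non-negative, since $a\le w(2g)\le N/2$. Eqs. (6) and (10) now give Eq. (14).

The bound is attained. Choose $0<a<N/2$ with $N-a$ even, set $g=(N-a)/2$, and let all other singlets and the doublets be neutral. Then $M_1\asymp M_0\lambda^a$, $|m_{\alpha\alpha}|\asymp m_0$ and $\theta^2M_1\asymp m_0\lambda^{N-2a}$. Here the mass operator of $N_1$ uses the identification modulo $N$, while its Yukawa operators do not. This use of a discrete group is due to Ref. [6], where two scalars are involved.

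Take $\lambda=0.22$, $M_1=10$ keV, three singlets and normal ordering, so that Eq. (4) demands $\theta^2M_1/\bar m\lesssim10^{-6}$. The minimal hierarchy $M_1/M_0=10^{-6}$ of Ref. [5] then needs $N\gtrsim27$. The scale $M_0=10^{11}$ GeV needs $N\gtrsim58$.

### 4.4 Difficulties with $U(1)\times U(1)$

Let $\Theta_\alpha^2=\sum_I|\Theta_{\alpha I}|^2$ be the total mixing of $\nu_\alpha$ with the singlets. **For $U(1)\times U(1)$, with any charges and three singlets,**

$$
\theta_\alpha^2\gtrsim\min\left\{\frac{|m_{\alpha\alpha}|}{M_1},\ \ \frac{1}{\Theta_\alpha^2}\left(\frac{|m_{\alpha\alpha}|}{M_1}\right)^{2},\ \ \frac{M_2}{m_{D0}}\left(\frac{|m_{\alpha\alpha}|}{M_1}\right)^{3/2}\right\}.\tag{15}
$$

By Eqs. (8) and (10), the first entry applies unless $b>0$ and $|m_{\alpha\alpha}|\lesssim X$. We assume both from now on.

Write $w_{ij}=\|g_i+g_j\|$ and $w_{if}=\|g_i+f\|$. The triangle inequality gives $2w_{ij}\le w_{ii}+w_{jj}$, so $D(H)=2w_{23}$. Listing the permutations, $D(G)$ is the least of the $A$'s below and $D'(H+f)$ is the least of the $B$'s. The quantity $D(H+g,H+f)$ is at most each of the $P$'s and $Q$'s.

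$$
\begin{aligned}
&A_0=w_{11}+2w_{23},&&A_2=2w_{12}+w_{33},&&A_\triangle=w_{12}+w_{13}+w_{23},\\
& &&B_2=2w_{2f}+w_{33},&&B_\triangle=w_{2f}+w_{3f}+w_{23},\\
&P_0=w_{1f}+2w_{23},&&P_2=w_{12}+w_{23}+w_{3f},&&Q_2=w_{12}+w_{2f}+w_{33}.
\end{aligned}
$$

The quantities $A_3,B_3,P_3,Q_3$ follow by exchanging $2\leftrightarrow3$. Each sum $A+B$ is at least the corresponding entry of this table:

| | $B_2$ | $B_3$ | $B_\triangle$ |
|---|---|---|---|
| $A_0$ | $2P_3$ | $2P_2$ | – |
| $A_2$ | $2Q_2$ | $2P_2$ | $P_2+Q_2$ |
| $A_3$ | $2P_3$ | $2Q_3$ | $P_3+Q_3$ |
| $A_\triangle$ | $P_3+Q_2$ | $P_2+Q_3$ | $P_2+P_3$ |

Every filled entry implies $b\le0$. Hence $D(G)=A_0$ and $D'(H+f)=B_\triangle$, which gives

$$
a=2\|g\|,\qquad E=w_{2f}+w_{3f}-w_{23}.
$$

Let $(x_1,x_2,x_3)=(f,g_2,g_3)$, and put $u_i=\|x_j+x_k\|$ for $\{i,j,k\}=\{1,2,3\}$. Then $B_\triangle=u_1+u_2+u_3$. The upper bounds $P_0,P_2,P_3$ give, for each $i$,

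$$
b\le2\|g+x_i\|+2u_i-a-B_\triangle .\tag{16}
$$

We draw two consequences.

First, $2\|f\|\le B_\triangle$, so the case $i=1$ gives $b\le2w_{23}$. Since $M_2M_3\asymp M_0^2\lambda^{2w_{23}}$, this means

$$
\lambda^b\gtrsim(M_2/M_0)^2 .\tag{17}
$$

Second, adding Eq. (16) for two indices gives

$$
a+b+u_k\le\|g+x_i\|+\|g+x_j\| .\tag{18}
$$

We now use the fact that there are only two $U(1)$ factors. Write $\|g+x_i\|=\sigma_i\cdot(g+x_i)$ with $\sigma_i=(\pm1,\pm1)$. Among three such sign vectors, two are equal or opposite.

If $\sigma_i=\sigma_j$, the right-hand side of Eq. (18) is at most $a+u_k$, which contradicts $b>0$. So $\sigma_i=-\sigma_j$ for some pair, and the right-hand side is at most $\|x_i-x_j\|\le u_i+u_j$. Thus $a+b\le u_i+u_j-u_k$. There are two cases.

- **$k=1$.** Then $a+b\le E$, that is, $\lambda^b\gtrsim(X/M_1)(M_0/m_{D0})^2$. The geometric mean with Eq. (17) is $\lambda^b\gtrsim(M_2/m_{D0})(X/M_1)^{1/2}$. Eq. (9) then gives the third entry of Eq. (15).

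- **$k=3$** (and likewise $k=2$). Then $a+b\le E-2(w_{2f}-w_{23})$. In Cramer's rule for $(Km_D)_{3\alpha}$, the numerator contains the term $M_{11}M_{32}(m_D)_{2\alpha}$. So $\Theta_\alpha\ge|(Km_D)_{3\alpha}|\gtrsim(m_{D0}/M_0)\lambda^{w_{2f}-w_{23}}$. Hence $\lambda^b\gtrsim X/(M_1\Theta_\alpha^2)$, and Eq. (9) gives the second entry.

This proves Eq. (15). Its third entry is attained, for integers $r\ge t\ge1$, by

$$
g_1=(r,r),\quad g_2=(-r-2t,\ r+t),\quad g_3=(r+t,\ -r-2t),\quad f_\alpha=(r+2t,\ r+2t).
$$

Here $w_{23}=2t$, $w_{11}=4r$, $w_{1f}=4r+4t$, and $w_{12}=w_{13}=w_{2f}=w_{3f}=2r+3t$. It follows that $M_1\asymp M_0\lambda^{4r}$, $M_2\asymp M_0\lambda^{2t}$, $|m_{\alpha\alpha}|\asymp m_0\lambda^{4r+4t}$ and $\theta^2M_1\asymp m_0\lambda^{4r+8t}$.

For $M_1=10$ keV, $M_2=1$ GeV, $\bar m=0.02$ eV, $m_{D0}=v$ and $\Theta_\alpha^2<10^{-2}$, the floor is $\theta^2\sim2\times10^{-11}$. This is ten times the limit in Eq. (4). Given the undetermined order-one factors, two $U(1)$'s are marginal at the lowest masses and increasingly disfavoured above them.

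## 5 $SU(5)$ inspired models

### 5.1 Charges and mass matrices

Sec. 4 leaves two clear options: a large $Z_N$, or a third $U(1)$, for which the argument with sign vectors fails. We realize them as follows.

| Model | Group | $L_{1,2,3}$ | $e^c_{1,2,3}$ | $N_1$ | $N_2$ | $N_3$ |
|---|---|---|---|---|---|---|
| I | $Z_{64}$ | $4,3,3$ | $4,2,0$ | $20$ | $0$ | $0$ |
| II | $U(1)_{\rm FN}$ | $4,3,3$ | $4,2,0$ | $12$ | $0$ | $0$ |
| | $U(1)_A$ | $-8$ | $8$ | $0$ | $8$ | $8$ |
| | $U(1)_B$ | $0$ | $0$ | $0$ | $8$ | $-8$ |

The family-dependent charges are of the familiar lopsided type [5, 15] and extend to the $\overline{\mathbf 5}$ and $\mathbf{10}$ of $SU(5)$. On Standard Model fields, $U(1)_A$ is proportional to $B-L$ and drops out of the charged fermion masses. The opposite $U(1)_B$ charges make $N_{2,3}$ a pseudo-Dirac pair, as in Ref. [2].

We take $\lambda=0.22$ for every flavon, $m_{D0}=v$ and $M_0=10^{11}$ GeV. Put $\eta=1$ in Model I and $\eta=\lambda^8$ in Model II, and let $f_\alpha=(4,3,3)$. In both models,

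$$
M=M_0\begin{pmatrix}c_{11}\lambda^{24}&c_{12}\lambda^{20}\eta&c_{13}\lambda^{20}\eta\\ \bullet&c_{22}\eta^4&c_{23}\eta^2\\ \bullet&\bullet&c_{33}\eta^4\end{pmatrix},\qquad
(m_D)_{\cdot\,\alpha}=v\lambda^{f_\alpha}\begin{pmatrix}d_{1\alpha}\lambda^{20}\\ d_{2\alpha}\eta\\ d_{3\alpha}\eta\end{pmatrix}.\tag{19}
$$

### 5.2 Analytical results

Define

$$
C=\begin{pmatrix}c_{22}\eta^2&c_{23}\\c_{23}&c_{33}\eta^2\end{pmatrix},\qquad \mathbf c=\begin{pmatrix}c_{12}\\c_{13}\end{pmatrix},\qquad \mathbf d_\alpha=\begin{pmatrix}d_{2\alpha}\\d_{3\alpha}\end{pmatrix},\qquad \hat m=\frac{v^2\lambda^6}{M_0}=0.0343\ {\rm eV}.
$$

The heavy components of the lightest eigenvector are $-\lambda^{20}\eta^{-1}C^{-1}\mathbf c$, up to corrections of relative order $M_1/M_2$. Up to relative corrections of order $\lambda^8$ or smaller,

$$
M_1=|c_{11}|M_0\lambda^{24}=16.5\,|c_{11}|\ {\rm keV},\qquad m_{\alpha\beta}=-\hat m\,\lambda^{f_\alpha+f_\beta-6}\,\mathbf d_\alpha^TC^{-1}\mathbf d_\beta ,\tag{20}
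$$

$$
\theta^2=\frac{\kappa\,\hat m\,\lambda^{16}}{|c_{11}|M_1}=6.3\times10^{-17}\frac{\kappa}{|c_{11}|^2},\qquad
\kappa=\sum_\alpha\lambda^{2f_\alpha-6}\,\big|d_{1\alpha}-\mathbf c^TC^{-1}\mathbf d_\alpha\big|^2 .\tag{21}
$$

The radiative lifetime is

$$
\Gamma_\gamma^{-1}=\frac{2.4\times10^{31}\ {\rm s}}{\kappa\,|c_{11}|^3}.\tag{22}
$$

The charges thus suppress $\theta^2$ by $\lambda^{16}=3\times10^{-11}$ relative to the seesaw estimate.

In Model I the heavy masses are of order $10^{11}$ GeV. Since $16=64-2\cdot24$, this model saturates Eq. (14). No smaller cyclic group achieves the same mass and mixing exponents.

In Model II the heavy states are nearly degenerate:

$$
M_{2,3}\simeq|c_{23}|M_0\lambda^{16}=3.0\,|c_{23}|\ {\rm GeV},\qquad M_3-M_2\sim M_0\lambda^{32}\sim0.1\ {\rm eV}.
$$

The keV mass, the GeV masses, their degeneracy and all the small Yukawa couplings of the $\nu$MSM pattern therefore follow from $M_0$ and $\lambda$. Eliminating these two parameters, with $m_\tau\sim v\lambda^3$, gives two order-of-magnitude relations:

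$$
\theta^2\sim\frac{M_2}{M_1}\left(\frac{m_\nu}{m_\tau}\right)^2,\qquad\frac{M_3-M_2}{M_2}\sim\frac{\theta^2M_1}{m_\nu}.\tag{23}
$$

More generally, replace the charges 12 and 8 by integers $\gamma>p>0$. The same calculation gives $\theta^2M_1/\bar m\asymp\lambda^{2p}$ and $M_1/M_2\asymp\lambda^{2\gamma-2p}$, which can be made independently small.

### 5.3 Comparison with data

The coefficients can be given in closed form. We work in the basis of diagonal charged leptons, which is reached by rotations that preserve the textures. The Yukawa couplings of $e,\mu,\tau$ are then $0.54\,\lambda^8$, $1.18\,\lambda^5$ and $0.96\,\lambda^3$.

Take $C=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In Model II this form is automatic up to $\mathcal O(\lambda^{16})$ once $c_{23}=1$. In Model I any other invertible block is reached by $C\to R^TCR$, $\mathbf d_\alpha\to R^T\mathbf d_\alpha$, $\mathbf c\to R^T\mathbf c$, which leaves Eqs. (20)–(22) unchanged.

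Let $U$ be the PMNS matrix, including its Majorana phase. Using the usual parametrization of the two-singlet seesaw [16], set

$$
d_{2\alpha},\ d_{3\alpha}=\frac{i\,\lambda^{3-f_\alpha}}{\sqrt{2\hat m}}\left(\sqrt{m_3}\,U^*_{\alpha3}\pm i\sqrt{m_2}\,U^*_{\alpha2}\right).\tag{24}
$$

Eq. (20) then gives $m=U^*{\rm diag}(0,m_2,m_3)\,U^\dagger$, so all oscillation parameters are reproduced.

It remains to check that these coefficients are of order one. For normal ordering we use [14]

$$
m_2=8.7\ {\rm meV},\quad m_3=50.1\ {\rm meV},\quad \sin^2\theta_{12}=0.309,\quad\sin^2\theta_{13}=0.0225,\quad\sin^2\theta_{23}=0.47 .
$$

These give $|U_{\alpha3}|=(0.150,\,0.678,\,0.720)$ and $|U_{e2}|=0.550$, with $|U_{\mu2}|\le0.663$ and $|U_{\tau2}|\le0.631$. By the triangle inequality, for *all* values of the $CP$ phases and $j=2,3$,

$$
0.30<|d_{je}|<1.48,\qquad0.34<|d_{j\mu}|<0.82,\qquad0.38<|d_{j\tau}|<0.84 .
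$$

For comparison, the fitted coefficients of Ref. [5] range from $0.006$ to $5$, and multiply a small overall Dirac Yukawa coupling.

Finally, give $c_{11}$, $c_{12}$, $c_{13}$ and all $d_{1\alpha}$ unit modulus and arbitrary phases. Then

$$
\kappa\le0.22^2\cdot3.96^2+2.64^2+2.68^2<15 .
$$

Hence $M_1=16.5$ keV, $\theta^2<10^{-15}$ and $\Gamma_\gamma^{-1}>1.5\times10^{30}$ s, without any cancellation.

### 5.4 Open points

As in Ref. [5], the flavon and messenger sectors are not specified, and we use low-energy inputs without running. The flavons have light phase modes unless these are eaten by gauge bosons. Their phenomenology, and anomaly cancellation in a gauged version, require a UV completion.

We do not compute the relic abundance or the baryon asymmetry. The mixing in Eq. (21) is too small for production by oscillations, so a high-temperature mechanism such as those of Refs. [3, 6, 9] is needed. Structure formation limits on $M_1$ depend on that choice.

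The bounds of Sec. 4 apply to the groups in Eq. (1) and to the type I seesaw. They do not cover several flavons with invariant products, as in Ref. [6].

## 6 Conclusions

We have determined when FN charges can explain the longevity of keV sterile neutrino Dark Matter as well as its mass. A single $U(1)$ never can, for any charges and any number of singlets. With one flavon the group must therefore be cyclic, and its order must satisfy

$$
\lambda^N\lesssim\left(\frac{M_1}{M_0}\right)^2\frac{\theta^2M_1}{\bar m}.
$$

With two $U(1)$ factors and three singlets, the mixing has a floor at or above present X-ray limits for GeV-scale heavy neutrinos. Both bounds are attained.

The $Z_{64}$ and $U(1)^3$ models retain what was achieved in Ref. [5], namely the mass splitting and agreement with lepton data for $SU(5)$ inspired charges. They also pass the X-ray limits with order-one coefficients. The $U(1)^3$ model further explains the degeneracy of the heavy pair and ties the X-ray flux to its mass.

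## Appendix A: The lightest eigenvector

**Choice of the index 1.** Divide the adjugate of $M/M_0$ by the smallest power of $\lambda$ occurring in it, and call the result $A(c)$. This is a symmetric matrix of polynomials in $\lambda$ and $c_{ij}$, with real coefficients, and it is proportional to $K$.

The ratio of its two largest singular values is $M_1/M_2\to0$. Its value $A^{(0)}$ at $\lambda=0$ therefore has rank one. A symmetric matrix of rank one has a non-zero diagonal entry, which we label $A^{(0)}_{11}$. Then $|K_{11}|$ is comparable to the operator norm of $K$, which is $1/M_1$.

**The mixing.** The first column $z$ of $V$ is close to $Ke_1/K_{11}$ up to normalization. However, their small difference could multiply large Dirac masses, and we must show that this does not generically cancel $y_\alpha$.

The vector $z$ is the dominant eigenvector of $KK^\dagger\propto A(c)A(c^*)$. Replace $c^*$ by an independent symmetric matrix $\tilde c$. At $\lambda=0$, the product $A(c)A(\tilde c)$ has rank at most one and trace

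$$
\tau={\rm tr}\big[A^{(0)}(c)A^{(0)}(\tilde c)\big].
$$

For $\tau\neq0$, this trace is a simple eigenvalue and the others vanish. Perturbation theory then gives the spectral projector $\Pi$ as a convergent power series in $\lambda$, whose coefficients are polynomials in $c$, $\tilde c$ and $1/\tau$. For $\tilde c=c^*$ we have $\Pi=zz^\dagger$.

Now set $\tilde c_{1j}=0$ for all $j$. Then $A(\tilde c)=A_{11}(\tilde c)\,e_1e_1^T$. Since $A_{11}$ involves only the heavy block, $\tau=A^{(0)}_{11}(c)A^{(0)}_{11}(\tilde c)$ is still generically non-zero. At this point

$$
\Pi=\frac{Ke_1e_1^T}{K_{11}},\qquad(m_D^T\Pi e_1)_\alpha=y_\alpha
$$

hold exactly.

Let $\lambda^\nu$ be the leading power of $y_\alpha$. The coefficient of $\lambda^\nu$ in $(m_D^T\Pi e_1)_\alpha$ is a rational function of $(c,\tilde c,d)$, and we have just shown that it is not identically zero. On $\tilde c=c^*$ it therefore vanishes only on a set of measure zero. For almost all coefficients,

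$$
M_1\theta_\alpha=|(m_D^Tz)_\alpha|\ge|(m_D^T\Pi e_1)_\alpha|\gtrsim|y_\alpha| ,
$$

which is the inequality used in Eq. (7).
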